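\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cro}{cr}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title[Rooted chromatic symmetric functions of Dyck paths]{Rooted chromatic symmetric functions of Dyck paths\\ and the Abreu--Nigro conjecture}
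\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro split the $q$-chromatic symmetric function of a Dyck path into pieces $g_{G,k}$, which describe the decomposition theorem for the map from a Hessenberg variety to projective space. They conjectured that every piece is $e$-positive. This strengthens the Shareshian--Wachs $e$-positivity conjecture, recently settled by OpenAI, and was known at $q=1$. We prove it over $\NN[q]$. Equivalently, every Dyck graph rooted at its first vertex is a combination of rooted cliques with $e$-positive coefficients. This is an analogue, for all Dyck paths, of Guay-Paquet's $q$-hit identity for abelian ones. The proof rests on a positivity criterion for planar networks on an annulus, which we deduce from the Davison--Mandel theory of quantum theta functions.
\end{abstract}

\maketitle

\textsc{keywords}: chromatic symmetric functions, Dyck paths, $e$-positivity, Hessenberg varieties, quantum theta functions.

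\section{Introduction}

For the graphs coming from Dyck paths, Stanley's chromatic symmetric function \cite{St} and its Shareshian--Wachs $q$-analogue \cite{SW} encode the cohomology of regular semisimple Hessenberg varieties \cite{BC,GP}. Since \cite{StSt}, the main question about them has been positivity in the elementary basis. For abelian paths the answer comes from $q$-rook theory. An identity of Guay-Paquet writes the function of any abelian path as a combination of the functions of rectangles, with normalized $q$-hit numbers as coefficients. Colmenarejo, Morales and Panova \cite{CMP} proved this identity, derived from it the $e$-expansion of \cite{AN1}, and asked for extensions beyond the abelian case.

Positivity is now known for all paths. Hikita \cite{Hik} proved it for real $q>0$ (see also \cite{GMRWW}), and OpenAI \cite{OAI} proved it coefficientwise. These results concern the function of the whole graph. In this paper we prove the finer statement, conjectured by Abreu and Nigro \cite{AN2}, in which the color of the first vertex is remembered. It allows one to replace a Dyck graph by a positive combination of cliques inside any larger graph to which it is attached at that vertex.

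\subsection{Definitions and main results}
A \emph{Dyck graph} is a graph $G$ on $\{1,\dots,n\}$ such that, whenever $i<j<k$ and $ik$ is an edge, so are $ij$ and $jk$. Its induced subgraphs are again Dyck graphs, and the smaller neighbors of any vertex form a clique. We write $[a]=1+q+\dots+q^{a-1}$, $[a]!=[1][2]\cdots[a]$ and
\[
X_G=\sum_{\kappa\text{ proper}}q^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},
\]
where $\asc(\kappa)$ counts the edges $i<j$ with $\kappa(i)<\kappa(j)$. The \emph{rooted} function $X_G^{(c)}$ is the part of this sum with $\kappa(1)=c$. For the complete graph $K_a$,
\begin{equation}\label{eq:clique}
X_{K_a}^{(c)}=[a-1]!\;x_c\,e_{a-1}(x_1,\dots,x_{c-1},qx_{c+1},qx_{c+2},\dots).
\end{equation}
A symmetric function is \emph{$e$-positive} if its coefficients in the basis $e_\lambda$ lie in $\NN[q]$.

Let $B$ be a set of vertices containing $1$. Let $d_B(j)$ be the number of neighbors of $j$ in $B$ that are smaller than $j$, and let $\cro(B)$ be the number of edges $i<j$ with $i\notin B$ and $j\in B$.

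\begin{definition}[Abreu--Nigro \cite{AN2}]
For $1\le a\le n$,
\begin{equation}\label{eq:g}
g_{G,n-a}=\sum_{\substack{B\ni1\\ |B|\ge a}}(-1)^{|B|-a}\,q^{\cro(B)}\Big(\prod_{j\in B\setminus\{1\}}[d_B(j)]\Big)\,h_{|B|-a}\,X_{G\setminus B}.
\end{equation}
\end{definition}

In \cite{AN2} this is a sum over the permutations in which every excedance $i<\sigma(i)$ is an edge, weighted by the inversions of the cycle word that are edges. Grouping the terms by the set $B$ underlying the cycle of $1$ gives \eqref{eq:g}. Indeed, inserting the elements of $B$ in increasing order produces the factors $[d_B(j)]$, the inversions between $B$ and its complement give $\cro(B)$, and the remaining cycles sum to $X_{G\setminus B}$. Abreu and Nigro showed that
\begin{equation}\label{eq:split}
X_G=\sum_{a=1}^n[a]\,e_a\,g_{G,n-a}
\end{equation}
and conjectured that each $g_{G,k}$ is $e$-positive. Huh, Hwang, Kim, Kim and Oh \cite{HHKKO} proved this at $q=1$.

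\textbf{Our main result is a proof of the conjecture}, in a slightly stronger form. Call two vertices \emph{twins} if they have the same closed neighborhood.

\begin{theorem}\label{thm:main}
For every Dyck graph $G$ on $n$ vertices and every $0\le k<n$, the function $g_{G,k}$ is $e$-positive. Moreover, if $\{2,\dots,n\}$ is partitioned into intervals of mutual twins, of sizes $m_1,\dots,m_s$, then $g_{G,k}/([m_1]!\cdots[m_s]!)$ is $e$-positive.
\end{theorem}

\textbf{Our second result} identifies these functions as the coefficients in an identity of Guay-Paquet type. At $q=1$, expansions of this kind go back to Gebhard and Sagan \cite{GS}.

\begin{theorem}\label{thm:rooted}
For every Dyck graph $G$ on $n$ vertices and every color $c$,
\[
X_G^{(c)}=\sum_{a=1}^n\frac{g_{G,n-a}}{[a-1]!}\;X_{K_a}^{(c)}.
\]
\end{theorem}

Summing over $c$ gives \eqref{eq:split}, so the two theorems together imply the $e$-positivity of $X_G$.

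\begin{example}
Take the running example of \cite{CMP}, the partition $(2,1)$ in a $2\times3$ board. Its graph has edges $12,13,23,24,34,35,45$, and
\[
g_{G,0}=[2]^3,\quad g_{G,1}=q^2e_1,\quad g_{G,2}=0,\quad g_{G,3}=q^3e_3,\quad g_{G,4}=q^2[2]^3e_4 .
\]
The $q$-hit formula gives $q[3](2q+2q^2)$ as the coefficient of $e_{4,1}$ in $X_G$. By \eqref{eq:split} this splits as $[4]\cdot q^2+[1]\cdot q^2[2]^3$. Positivity of such a sum does not by itself give positivity of its terms.
\end{example}

\subsection{Old and new methods}
The proofs in \cite{Hik,HHKKO} use probabilities that are rational functions of $q$, so they do not control individual powers of $q$. We follow the strategy of \cite{OAI}. Colorings are encoded in a quantum torus, as in \cite{Hw,BEPS}, and the $e$-coefficients are compared with theta functions by means of a periodic sequence of mutations. For $\mathrm{SL}_2$, such a comparison appears in the work of Mandel and Qin \cite{MQ}. Our networks and their skew form are of the standard kind \cite{GK}.

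The argument of \cite{OAI} concerns elements that are fixed by the periodic sequence. The elements needed for a rooted graph are not fixed. They are modeled on the difference operators of \cite{DFK}, which are known to be cluster variables moved along by a Dehn twist (see also \cite{SS}). \textbf{Our third result}, Theorem~\ref{thm:criterion}, is a criterion covering both situations: an element of degree at most one in the root is positive as soon as it is positive after all rungs of the network are erased. We do not identify any particular theta function. Instead we follow one coefficient of the theta expansion along the mutations until it stabilizes, and then read it off. The only deep input is Theorem~\ref{thm:DM}, due to Davison and Mandel. We do not use the results of \cite{Hik,HHKKO,OAI}.

\subsection{Organization}
Section~\ref{sec:theta} states what we need about theta functions. Section~\ref{sec:networks} contains the identities for networks, and Section~\ref{sec:criterion} proves the criterion. Theorems~\ref{thm:main} and~\ref{thm:rooted} are proved in Section~\ref{sec:proof}. Sections~\ref{sec:applications} and~\ref{sec:final} give applications and list what is left unproved.

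\section{Background on quantum theta functions}\label{sec:theta}

Put $v=q^{1/2}$. We call a polynomial or series \emph{positive} if all its coefficients lie in $\NN[v^{\pm1}]$.

\subsection{Seeds and sections}
Let $L$ be a lattice with an integer-valued skew-symmetric form $\Omega$. The \emph{quantum torus} $\TT$ has $\QQ(v)$-basis $Z^p$, $p\in L$, and product $Z^pZ^{p'}=v^{\Omega(p,p')}Z^{p+p'}$.

A \emph{seed} is a finite set $S\subset L$ such that $p\mapsto(\Omega(y,p))_{y\in S}$ maps $L$ onto $\ZZ^S$. Let $\NN S$ be the monoid it generates. We complete $\TT$ by allowing series supported on finitely many translates of $\NN S$. A point $\theta\in L\otimes\mathbb R$ is \emph{generic} if $\Omega(c,\theta)\neq0$ for all nonzero $c\in\ZZ S$. The \emph{positive chamber} is
\[
\cC(S)=\{\theta:\Omega(y,\theta)>0\text{ for all }y\in S\}.
\]

A seed determines a consistent quantum scattering diagram \cite{DM}. This is a collection of \emph{walls}. Each wall is a cone of codimension one in a hyperplane $\Omega(c,\cdot)=0$, where $c\in\NN S\setminus\{0\}$ is its \emph{charge}, and it is labeled by a power series in $Z^c$ with constant term $1$. To any finite order there are finitely many walls. We choose the diagram so that the total label at a general point of each wall is nontrivial.

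Crossing a wall acts on the completed torus by conjugation with its label or the inverse of its label. Consistency means that the resulting transport between two generic points does not depend on the path. A \emph{section} is a family $f=(f_\theta)$ of series, one for each generic $\theta$, related by transport. Sections form an algebra, and a section can be prescribed arbitrarily at one generic point. No wall meets $\cC(S)$.

\subsection{Mutation}
For $z\in S$ put
\[
T(p)=p+\Omega(p,z)z,\qquad \mu(p)=p+\max(\Omega(p,z),0)\,z,\qquad \cH^\pm_z=\{\theta:\pm\Omega(z,\theta)>0\}.
\]
Thus $\mu$ is the identity on $\cH_z^+$ and equals $T$ on $\cH_z^-$. The map $T$ preserves $\Omega$, so it acts on series by $Z^p\mapsto Z^{T(p)}$. The \emph{mutation} of $S$ at $z$ is the seed
\[
S'=\{-z\}\cup\{\mu(y):y\in S,\ y\ne z\}.
\]
A section $f$ of $S$ and a section $f'$ of $S'$ are \emph{compatible} if, as formal series,
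\[
f'_\theta=f_\theta\quad(\theta\in\cH_z^+),\qquad f'_{T\theta}=T(f_\theta)\quad(\theta\in\cH_z^-).
\]

\begin{theorem}[Davison--Mandel \cite{DM}]\label{thm:DM}
For every seed $S$ there are sections $\vartheta_p$, $p\in L$, such that the following hold.
\begin{enumerate}
\item[(a)] A general point of the facet $\Omega(y,\cdot)=0$ of $\cC(S)$ is labeled by the quantum dilogarithm of $Z^y$. Crossing it into $\cC(S)$ acts by an automorphism $\kappa_y$ with
\[
Z^p\mapsto Z^p,\qquad Z^p\mapsto Z^p+Z^{p+y},\qquad Z^p+Z^{p+y}\mapsto Z^p
\]
when $\Omega(y,p)=0$, $-1$, $1$, respectively.
\item[(b)] Each $\vartheta_{p,\theta}$ is positive, is supported on $p+\NN S$, and contains $Z^p$ with coefficient $1$. If $p$ is in the closure of $\cC(S)$, then $\vartheta_{p,\theta}=Z^p$ for $\theta\in\cC(S)$.
\item[(c)] For $p'\neq p$, the coefficient of $Z^p$ in $\vartheta_{p',\theta}$ is zero for all generic $\theta$ sufficiently close to $p$.
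\item[(d)] Let $S'$ be the mutation of $S$ at $z$. The diagram of $S'$ agrees with that of $S$ on $\cH_z^+$, and with its image under $T$ on $\cH_z^-$. The section $\vartheta_p$ of $S$ is compatible with the section $\vartheta_{\mu(p)}$ of $S'$.
\end{enumerate}
\end{theorem}

These are the quantum versions of the basic theorems of \cite{GHKK}. Mutation invariance is often stated with the other half-space held fixed. The two forms differ by the automorphism $T$ of $(L,\Omega)$.

By (b), every section has a unique convergent expansion $f=\sum_p\alpha_p(f)\vartheta_p$. If one value of $f$ is supported on $p_*+\NN S$, then only exponents $p\in p_*+\NN S$ occur. By (c),
\begin{equation}\label{eq:alpha}
\alpha_p(f)=\text{coefficient of }Z^p\text{ in }f_\theta,\qquad\text{for all generic $\theta$ sufficiently close to }p.
\end{equation}

\begin{lemma}\label{lem:compatible}
Let $f$ be a section of $S$ and $f'$ a section of $S'$.
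\begin{enumerate}
\item[(a)] If the defining equalities of compatibility hold at one generic point of each half-space, and the values there are Laurent polynomials, then $f$ and $f'$ are compatible.
\item[(b)] Linear combinations and products of compatible pairs are compatible.
\item[(c)] If $f$ and $f'$ are compatible, then $\alpha_{\mu(p)}(f')=\alpha_p(f)$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), transport inside a half-space. By Theorem~\ref{thm:DM}(d) the walls crossed in the two diagrams correspond, so each coefficient is given by the same finite sum. Part (b) holds because $T$ respects products. For (c), apply \eqref{eq:alpha} with $\theta\in\cH_z^+$ if $\Omega(z,p)\ge0$, and with $\theta\in\cH_z^-$ otherwise.
\end{proof}

\section{Identities for networks on an annulus}\label{sec:networks}

\subsection{Flows and faces}
A \emph{network} $W$ consists of $r\ge2$ parallel circles, called \emph{wires}, and a cyclic word of \emph{rungs}. We draw the wires horizontally, numbered from top to bottom and directed to the right. A rung of \emph{level} $k$ joins wires $k$ and $k+1$, and is directed either \emph{down} or \emph{up}. We assume that each level has rungs of both directions.

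A \emph{flow} is an integer-valued function on the rungs and wire segments that is conserved at every vertex. Let $L_0$ be the lattice of flows, and let $d_\rho(p)$ be the value of $p$ on the rung $\rho$. At each position between consecutive rungs, $p$ has \emph{wire values} $n_1,\dots,n_r$. Their sum $|p|$ does not depend on the position. Let $\eps_i$ be the unit flow around wire $i$, and put $\delta_k=\eps_{k+1}-\eps_k$.

Let $b_k(p)$ be the total value of $p$ on the down rungs of level $k$. This is also its total value on the up rungs of that level. We call $b(p)=(b_1(p),\dots,b_{r-1}(p))$ the \emph{defect} of $p$, and set $b_0=b_r=0$.

For a rung $\rho$ of level $k$, let $\sigma_\rho(p)$ be the mean of the values of $n_{k+1}-n_k$ just before and just after $\rho$. Define
\begin{equation}\label{eq:form}
\Omega(p,p')=\frac12\sum_\rho\big(d_\rho(p)\sigma_\rho(p')-d_\rho(p')\sigma_\rho(p)\big).
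\end{equation}

A \emph{face} $F$ of level $k$ is the region between two cyclically consecutive rungs of that level. Let $y_F$ be the flow that is $-1$ along the top of $F$, is $+1$ along its bottom, takes the values $\pm1$ forced by conservation on its two rungs, and vanishes elsewhere. The \emph{height} $\hgt_F(p)$ is the value of $n_{k+1}+\dots+n_r$ at any position within $F$. Let $S(W)$ be the set of all $y_F$. The faces of level $k$ sum to $\delta_k$.

\begin{lemma}\label{lem:form}
For all flows $p$ and $p'$:
\begin{enumerate}
\item[(a)] $\Omega(p,p')$ is an integer;
\item[(b)] $\Omega(p,\eps_i)=b_{i-1}(p)-b_i(p)$, and so $\Omega(\delta_k,p)=b_{k-1}(p)-2b_k(p)+b_{k+1}(p)$;
\item[(c)] $p=|p|\,\eps_1+\sum_F\hgt_F(p)\,y_F$, and $\hgt_F(y_{F'})$ is $1$ if $F=F'$ and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing a down rung $\rho$ of level $l$ adds $A_{kl}d_\rho$ to $n_{k+1}-n_k$, where $A_{kl}$ is $2$, $-1$ or $0$ according as $|k-l|$ is $0$, $1$ or larger. Passing an up rung subtracts the same amount. Fix a starting position and use this to express each $\sigma_\rho$. Modulo $2$, the terms of $2\Omega(p,p')$ then combine into multiples of the sums of $d_\rho(p)$ or $d_\rho(p')$ over a whole level. These sums are $2b_k(p)$ and $2b_k(p')$, which proves (a).

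Part (b) follows from \eqref{eq:form}, since $\sigma_\rho(\eps_i)$ is $1$ on level $i-1$, is $-1$ on level $i$, and is $0$ otherwise. The second statement in (c) is immediate. It shows that both sides of the first have the same total and the same heights, and these determine a flow.
\end{proof}

Fix a network $W^0$. For each of its faces adjoin a new basis vector $u_F$ to $L_0$, and call the resulting lattice $L$. Extend $\Omega$ by
\[
\Omega(u_F,p)=|p|-\hgt_F(p)\quad(p\in L_0),\qquad \Omega(u_F,u_{F'})=0,
\]
and put $b(u_F)=0$. Then $\Omega(y_{F'},u_F)$ is $1$ if $F=F'$ and $0$ otherwise. Hence $S(W^0)$ is a seed, and every $u_F$ lies in the closure of its positive chamber.

For $0\le k\le r$ define the Laurent polynomial
\[
E_k(W)=\sum_p Z^p,
\]
summed over the flows of $W$ with $|p|=k$ and all values in $\{0,1\}$. By Lemma~\ref{lem:form}(c) it is supported on $k\eps_1+\NN S(W)$.

\subsection{Exchanging two rungs}
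Suppose that an up rung of $W$ is immediately followed by a down rung, and let $W'$ be obtained by exchanging them. We identify a flow of $W$ with the flow of $W'$ that has the same value on each rung and the same wire values outside the window occupied by the two rungs. This preserves $\eps_i$ and $b$. Starting from $W^0$, we thus regard the flows of all networks obtained by exchanges as elements of $L_0$.

\begin{lemma}\label{lem:exchange}
The identification preserves $\Omega$. If the two rungs have different levels, then $S(W')=S(W)$ and $E_k(W')=E_k(W)$.

If they have the same level, let $z\in S(W)$ be the flow of the face between them. Then $S(W')$ is the mutation of $S(W)$ at $z$. Moreover, the section equal to $E_k(W)$ on $\cC(S(W))$ is compatible with the section equal to $E_k(W')$ on $\cC(S(W'))$.
\end{lemma}

\begin{proof}
Let $\rho$ be the up rung and $\rho'$ the down rung, of levels $l$ and $l'$. The exchange adds $A_{ll'}d_{\rho'}$ to $\sigma_\rho$ and $A_{ll'}d_\rho$ to $\sigma_{\rho'}$. So $\sum d(p)\sigma(p')$ changes by an expression symmetric in $p$ and $p'$, and $\Omega$ is unchanged.

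Suppose $l\ne l'$. The faces are then unchanged. The two rungs either have no common wire, or both enter their common wire, or both leave it. In each case flows with values in $\{0,1\}$ correspond.

Now suppose $l=l'$. The flow $z$ has $d_\rho=d_{\rho'}=-1$ and vanishes outside the window. By \eqref{eq:form}, for every flow $p$,
\begin{equation}\label{eq:window}
\Omega(p,z)=\text{the mean of the values of $n_{l+1}-n_l$ at the two ends of the window.}
\end{equation}
Hence $\Omega(y_F,z)=1$ for the two faces of level $l$ next to the window, or $2$ if they coincide, and $\Omega(y_F,z)\le0$ for all other faces. Adding $z$ to a neighboring face moves its boundary from one of the two rungs to the other. The face between the rungs becomes $-z$. So $S(W')$ is the mutation at $z$.

Consider the terms of $E_k$, grouped by their values outside the window. Suppose that wires $l$ and $l+1$ are both occupied, or both empty, or that the flow passes from one to the other. Then there is one term $Z^p$, the same in $W$ and $W'$, and $\Omega(p,z)=0$. In the two remaining cases let $p$ be the flow that runs straight through the window. The contributions are as follows.
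\[
\begin{array}{c|c|c|c}
\text{occupied wire}&\Omega(p,z)&\text{in }E_k(W)&\text{in }E_k(W')\\ \hline
l&-1&Z^p&Z^p+Z^{p-z}\\
l+1&1&Z^p+Z^{p-z}&Z^p
\end{array}
\]
Theorem~\ref{thm:DM}(a) now gives
\[
\kappa_{-z}\big(E_k(W)\big)=E_k(W')=T\big(\kappa_z^{-1}(E_k(W))\big).
\]
The two positive chambers share their facet in $\Omega(z,\cdot)=0$, and $T$ fixes this hyperplane pointwise. By Theorem~\ref{thm:DM}(d), no wall of $S(W')$ meets $\cC(S(W))$ and no wall of $S(W)$ meets $T^{-1}\cC(S(W'))$. So the two equalities say that the sections are compatible on $\cC(S(W))\subset\cH_z^+$ and on $T^{-1}\cC(S(W'))\subset\cH_z^-$. Apply Lemma~\ref{lem:compatible}(a).
\end{proof}

\subsection{Turning the down rungs}
From now on the word of $W^0$ is $DU$, where $D$ consists of down rungs and $U$ of up rungs. The \emph{cut} is the position just before $D$, and the \emph{midpoint} is the position just before $U$.

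Read from the midpoint, the word is $UD$. Move the rungs of $D$ one at a time to the left through all of $U$. The word becomes $DU$, and the old midpoint becomes the new cut. We call this sequence of exchanges a \emph{turn}. Let $W^t$ be the network after $t$ turns, and put $S^t=S(W^t)$. Let $\hgt^t_k(p)$ be the height of $p$ at the face of level $k$ that contains the cut of $W^t$.

\begin{lemma}\label{lem:turn}
We have $\hgt_k^{t+1}(p)=\hgt_k^t(p)+b_k(p)$. Each turn contains a mutation at every level. If $z$ is a face of level $k$ mutated during the turn from $W^{s-1}$ to $W^s$, then:
\begin{enumerate}
\item[(a)] $b_k(z)=-1$ and $\hgt_k^t(z)=s-t$ for all $t$, while $b_l(z)=\hgt_l^t(z)=0$ for $l\ne k$;
\item[(b)] $z=z_1+(s-1)\delta_k$, where $z_1$ is the face mutated when the same two rungs are exchanged in the first turn;
\item[(c)] $z\in\NN S^0$, and hence $\cC(S^0)\subset\cH_z^+$.
\end{enumerate}
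\end{lemma}

\begin{proof}
The wire values at the midpoint do not change during a turn, and crossing $D$ adds $b_k(p)$ to the flow below level $k$. This gives the first formula. Every down rung passes every up rung, which gives the second claim.

The flow $z$ equals $-1$ on two rungs of level $k$, one of each direction, and its wire values vanish at the cut of $W^s$. This proves (a). The two sides of (b) have the same rung values and the same wire values at the cut of $W^0$, so they are equal. In $W^0$, the flow $z_1$ is the sum of the faces of level $k$ that lie between its up rung and its down rung, going across the cut. With (b) this gives (c).
\end{proof}

\section{A positivity criterion}\label{sec:criterion}

Write $E_k=E_k(W^0)$ and $\xi_i=Z^{\eps_i}$. Let $u=u_F$ for the face $F$ of level $1$ that contains the cut of $W^0$, and put $Y=Z^u$. For a flow $p$, the number $\Omega(u,p)$ is its value on wire $1$ at the cut. The $\xi_i$ commute with each other, and
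\begin{equation}\label{eq:Yxi}
Y\xi_1=q\,\xi_1Y,\qquad Y\xi_i=\xi_iY\quad(i\ge2).
\end{equation}

Let $\Phi$ be a noncommutative polynomial over $\QQ(v)$ in $r+1$ variables, and put $f=\Phi(E_1,\dots,E_r,Y)\in\TT$. Assume that $\Phi$ is homogeneous of degree $\eta\in\{0,1\}$ in $Y$, and homogeneous of some degree $N$ when $E_k$ has degree $k$ and $Y$ has degree $0$. Using \eqref{eq:Yxi} we can write
\[
\Phi\big(e_1(\xi),\dots,e_r(\xi),Y\big)=\varphi(\xi_1,\dots,\xi_r)\,Y^\eta .
\]
We call this the \emph{diagonal part} of $f$. It is what remains when all flows that use a rung are discarded.

\begin{theorem}\label{thm:criterion}
If $\varphi$ is positive, then $f$ is positive. If $\varphi=0$, then $f=0$.
\end{theorem}

\begin{proof}
For each network $W$ in the sequence of exchanges, evaluate $\Phi$ on sections of $S(W)$: for $E_k$ take the section equal to $E_k(W)$ on the positive chamber, and for $Y$ take $\vartheta_u$. Let $f^t$ be the result for $W^t$.

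By Lemma~\ref{lem:turn}(c), each mutated face $z$ has $\Omega(z,u)\ge0$, so $u$ is fixed by every mutation. By Theorem~\ref{thm:DM}(d) and Lemmas~\ref{lem:compatible}(b) and~\ref{lem:exchange}, consecutive sections are compatible. Since $\cC(S^0)$ lies in every $\cH_z^+$, the sections chosen for $E_k$ and $Y$ take the values $E_k$ and $Y$ on $\cC(S^0)$, in every one of the seeds.

Fix $p$ with $\alpha_p(f^0)\neq0$. We will show that $\alpha_p(f^0)$ is a coefficient of $\varphi(\xi)\Sigma^\eta$ for some positive series $\Sigma$. Since $f=\sum_p\alpha_p(f^0)\vartheta_{p,\theta}$ for $\theta\in\cC(S^0)$, both claims then follow from Theorem~\ref{thm:DM}(b).

\smallskip
\noindent\textbf{Step 1: the exponent stabilizes.}
Let $p^t$ be the image of $p$ under the maps $\mu$ of the first $t$ turns. By Lemma~\ref{lem:compatible}(c), $\alpha_{p^t}(f^t)=\alpha_p(f^0)\ne0$. The value of $f^t$ on $\cC(S^t)$ is supported on $N\eps_1+\eta u+\NN S^t$. Therefore
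\[
w^t:=p^t-N\eps_1-\eta u\in\NN S^t ,
\]
and in particular $\hgt_k^t(w^t)\ge0$ for all $k$.

A mutation at $z$ adds a nonnegative integer multiple of $z$ to the exponent. By Lemma~\ref{lem:turn}(a), the faces mutated in the first $t$ turns have $\hgt^t_k\le0$. So for $t\ge s$,
\[
0\le\hgt_k^t(w^t)\le\hgt_k^t(w^s)=\hgt_k^s(w^s)+(t-s)\,b_k(w^s).
\]
Letting $t\to\infty$ gives $b_k(w^s)\ge0$ for all $k$ and $s$. On the other hand, $\sum_kb_k$ drops by at least one each time the exponent changes. Hence there is an $s$ such that no mutation after the $s$th turn changes the exponent. In other words,
\begin{equation}\label{eq:stable}
\Omega(z,p^s)\ge0\quad\text{for every face $z$ mutated after the $s$th turn.}
\end{equation}

\smallskip
\noindent\textbf{Step 2: the stable exponent has defect zero.}
Put $b_k=b_k(w^s)=b_k(p^s)$. By \eqref{eq:stable} and Lemma~\ref{lem:turn}(b), $\Omega(\delta_k,p^s)\ge0$ for every $k$. Now $\Omega(\delta_k,u)$ is $1$ for $k=1$ and $0$ otherwise. So Lemma~\ref{lem:form}(b) gives
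\[
2b_1-b_2\le\eta,\qquad 2b_k-b_{k-1}-b_{k+1}\le0\quad(2\le k\le r-1).
\]
Multiply the $k$th inequality by $b_k\ge0$ and add, recalling that $b_0=b_r=0$:
\begin{equation}\label{eq:minuscule}
\sum_{k=0}^{r-1}(b_k-b_{k+1})^2\le\eta\,b_1 .
\end{equation}
If $b_1>0$, the left side is at least $b_1^2+1$, which is impossible since $\eta\le1$. Thus $b_1=0$, and then \eqref{eq:minuscule} gives $b(p^s)=0$.

\smallskip
\noindent\textbf{Step 3: reading off the coefficient.}
Consider the open convex set
\[
\mathcal U=\{\tau p^s+\theta:0\le\tau\le1,\ \theta\in\cC(S^0)\}.
\]
It contains $\cC(S^0)$ and points arbitrarily close to $p^s$. By \eqref{eq:stable} and Lemma~\ref{lem:turn}(c), it lies in $\cH_z^+$ for every $z$ mutated after the $s$th turn. So by Theorem~\ref{thm:DM}(d), the diagrams of all the seeds $S^t$ with $t\ge s$ agree on $\mathcal U$. If a wall of charge $c$ meets $\mathcal U$, it follows that $\hgt_k^t(c)\ge0$ for all $t\ge s$. By Lemma~\ref{lem:turn}, $b_k(c)\ge0$ for all $k$.

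Choose a generic $\theta\in\mathcal U$ so close to $p^s$ that \eqref{eq:alpha} applies to $f^s$. Transport from $\cC(S^0)$ to $\theta$ inside $\mathcal U$, in the diagram of $S^s$. The starting values $E_k$ and $Y$ involve only exponents with nonnegative defect, and so do the labels of the walls crossed. On series of this kind, taking the part of defect zero is a ring homomorphism.

The part of defect zero of $E_k$ is $e_k(\xi)$. By Lemma~\ref{lem:form}(b), the labels of the walls of defect zero commute with every $\xi_i$. Hence after transport the part of defect zero is still $e_k(\xi)$.

The transport of $Y$ is $\vartheta_{u,\theta}$. Its part $\Sigma$ of defect zero is positive by Theorem~\ref{thm:DM}(b). Every exponent of $\Sigma$ is $u$ plus a flow of defect zero, so $\Sigma$ satisfies the relations \eqref{eq:Yxi} in place of $Y$.

Therefore the part of defect zero of $f^s_\theta$ is $\varphi(\xi)\Sigma^\eta$. By Step 2 and \eqref{eq:alpha}, $\alpha_p(f^0)=\alpha_{p^s}(f^s)$ is the coefficient of $Z^{p^s}$ in this series.
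\end{proof}

Applying the theorem to $E_kE_l-E_lE_k$ shows that \textbf{the elements $E_k$ commute}.

\section{The Abreu--Nigro conjecture and the rooted identity}\label{sec:proof}

Both theorems are trivial for $n=1$, so we assume $n\ge2$.

\subsection{From Dyck graphs to networks}
For a Dyck graph $G$, let $\cY_G$ be the $\QQ(v)$-algebra generated by $Y_1,\dots,Y_n$, where for $i<j$ we impose $Y_iY_j=qY_jY_i$ if $ij$ is an edge and $Y_iY_j=Y_jY_i$ otherwise. The monomials $Y_n^{k_n}\cdots Y_1^{k_1}$ form a basis. For a set $B$ of vertices, let $Y_B$ be the product of the $Y_j$, $j\in B$, in decreasing order. For disjoint sets $A$ and $B$,
\begin{equation}\label{eq:YAYB}
Y_AY_B=q^{\#\{\text{edges }i<j\,:\ i\in A,\ j\in B\}}\,Y_{A\cup B}.
\end{equation}
Put $E(x)=\sum_kE_kx^k$ and $E_G(x)=\sum_Ix^{|I|}Y_I$, where $I$ runs over the independent subsets of $\{2,\dots,n\}$. Let $\TT^+\subset\TT$ be the subalgebra spanned by the $Z^{ju+p}$ with $j\ge0$ and $p$ a nonnegative flow of $W^0$.

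\begin{lemma}\label{lem:embed}
For every Dyck graph $G$ there are a network $W^0$ and a homomorphism $\pi:\TT^+\to\cY_G$ with $\pi(Y)=Y_1$ and $\pi(E(x))=E_G(x)$, which sends each $Z^p$ either to zero or to a power of $v$ times a basis monomial.
\end{lemma}

\begin{proof}
For $2\le j\le n$, let $a_j$ be the smallest vertex equal or adjacent to $j$. Then $a_2\le\dots\le a_n$, and $i<j$ are adjacent exactly when $a_j\le i$.

Take $r=n$, and let $D$ consist of one down rung at each of the levels $1,2,\dots,n-1$, in this order. Let $U=U_2\cdots U_nU'$, where $U_j$ consists of up rungs at the levels $j-1,j-2,\dots,a_j$, in this order, and $U'$ has one up rung at every level. Let $c_j$ be the unit flow along the cycle that starts on wire $a_j$ at the cut, descends through $D$ to wire $j$, and climbs back through $U_j$.

Let $2\le i<j$. If $a_j>i$, then $c_i$ and $c_j$ use disjoint sets of wires, and $\Omega(c_i,c_j)=0$. If $a_j\le i$, they share exactly one stretch. They merge on wire $a_j$, which happens in $D$ if $a_i<a_j$ and at the end of $U_j$ if $a_i=a_j$. They separate at the down rung of level $i$. At both places $c_i$ is the upper cycle, and the rung there contributes $\frac12$ to \eqref{eq:form}. No other rung contributes, so $\Omega(c_i,c_j)=1$. Also $\Omega(u,c_j)$ is $1$ if $a_j=1$ and $0$ otherwise. Thus $Z^u,Z^{c_2},\dots,Z^{c_n}$ satisfy the relations of $Y_1,\dots,Y_n$.

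Let $\Gamma$ be the union of the cycles $c_j$. Inside $U$ these cycles may merge, but they never separate, and $D$ has only one rung at each level. So a flow supported on $\Gamma$ is determined by its wire values at the midpoint. If $k_j$ is its value on wire $j$ there, the flow equals $\sum_{j\ge2}k_jc_j$. It has all values in $\{0,1\}$ exactly when it is the sum of the $c_j$ over an independent set.

The monomials of $\TT^+$ whose flow is not supported on $\Gamma$ span an ideal. By the above, the quotient is $\cY_G$, and we let $\pi$ be the quotient map.
\end{proof}

\subsection{Two generating functions}
In $\TT^+$ define
\[
R(x)=\frac{q\,E(x)Y-YE(x)}{q-1},\qquad \sum_{j\ge1}(-x)^{j-1}P_j=E(x)^{-1}R(x).
\]
Each $P_j$ is a polynomial in the $E_k$ and $Y$, linear in $Y$ and of degree $j-1$. By \eqref{eq:Yxi}, the diagonal parts of $R(x)$ and $P_j$ are
\begin{equation}\label{eq:diag}
\prod_{i\ge2}(1+x\xi_i)\,Y\qquad\text{and}\qquad\xi_1^{j-1}Y,
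\end{equation}
respectively.

In the next two lemmas, $\psi:\TT^+\to\cY_G$ is any homomorphism, for any network, such that $\psi(Y)=Y_1$ and $\psi(E(x))=E_G(x)$. The relations of $\cY_G$ give
\begin{equation}\label{eq:R}
\psi(R(x))=\sum_{I\ni1\text{ independent}}x^{|I|-1}Y_I .
\end{equation}

\begin{lemma}\label{lem:P}
Modulo monomials with a repeated variable,
\[
\psi(P_j)=\sum_{B\ni1,\ |B|=j}\ \Big(\prod_{i\in B\setminus\{1\}}[d_B(i)]\Big)Y_B .
\]
\end{lemma}

\begin{proof}
We check that the right side satisfies the equation $E_G(x)\sum_j(-x)^{j-1}\psi(P_j)=\psi(R(x))$, which determines it. By \eqref{eq:YAYB} and \eqref{eq:R}, we must show that for every set $A\ni1$,
\[
\sum_{\substack{1\in B\subseteq A\\ A\setminus B\text{ independent}}}\ \prod_{i\in B\setminus\{1\}}\big(-q^{o(i)}[d_B(i)]\big)=\begin{cases}1&\text{if $A$ is independent,}\\0&\text{otherwise,}\end{cases}
\]
where $o(i)$ is the number of smaller neighbors of $i$ in $A\setminus B$.

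Suppose $A\neq\{1\}$, let $i$ be its largest element, and fix which of the other elements lie in $B$. The $d_A(i)$ smaller neighbors of $i$ in $A$ form a clique, so $o(i)\le1$. If $o(i)=0$, the two choices for $i$ contribute $1-[d_A(i)]$ in total. If $o(i)=1$, then $i$ must lie in $B$, and it contributes $-q[d_A(i)-1]=1-[d_A(i)]$. By induction the sum equals $\prod_{i\in A\setminus\{1\}}(1-[d_A(i)])$.

This is $1$ when $A$ is independent. Otherwise take the smallest $i\in A$ with $d_A(i)>0$. Two smaller neighbors of $i$ would be adjacent, contradicting the choice of $i$. So $d_A(i)=1$ and the product vanishes.
\end{proof}

Fix $M\ge n$ colors, with variables $x_1,\dots,x_M$. Since the $E_k$ commute, the series
\begin{equation}\label{eq:Ga}
\mathbf G_a=E(x_1)\cdots E(x_M)\sum_{j\ge0}(-1)^jh_j(x_1,\dots,x_M)\,P_{a+j}
\end{equation}
is symmetric in these variables. We write $\mathbf G_a=\sum_\lambda e_\lambda(x_1,\dots,x_M)\,G_{a,\lambda}$, where $\lambda$ runs over the partitions with $\lambda_1\le M$.

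\begin{lemma}\label{lem:G}
Each $G_{a,\lambda}\in\TT^+$ is positive. The coefficient of $Y_n\cdots Y_1$ in $\psi(\mathbf G_a)$ is $g_{G,n-a}$ for $a\le n$, and is zero for $a>n$.
\end{lemma}

\begin{proof}
The element $G_{a,\lambda}$ is a polynomial in the $E_k$ and $Y$, linear in $Y$ and of degree $a-1+|\lambda|$. We have $\sum_j(-1)^jh_j\,\xi_1^j=\prod_c(1+x_c\xi_1)^{-1}$. So by \eqref{eq:diag}, the diagonal part of $\mathbf G_a$ is
\begin{equation}\label{eq:diagG}
\xi_1^{a-1}\prod_{c=1}^M\prod_{i\ge2}(1+x_c\xi_i)\;Y=\sum_\lambda e_\lambda(x_1,\dots,x_M)\;\xi_1^{a-1}m_\lambda(\xi_2,\dots,\xi_r)\,Y .
\end{equation}
The polynomial $\xi_1^{a-1}m_\lambda(\xi_2,\dots,\xi_r)$ is positive, so $G_{a,\lambda}$ is positive by Theorem~\ref{thm:criterion}.

By \eqref{eq:YAYB}, for $A\subseteq\{2,\dots,n\}$ the coefficient of $Y_A$ in $E_G(x_1)\cdots E_G(x_M)$ is the chromatic function of the subgraph induced on $A$. If $B$ is the complement of $A$, then $Y_AY_B=q^{\cro(B)}Y_n\cdots Y_1$. Substituting this and Lemma~\ref{lem:P} into \eqref{eq:Ga} gives exactly \eqref{eq:g}.
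\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I_1<\dots<I_s$ be the given intervals of twins. For the first statement, take them all to be singletons. Let $G_0$ be the Dyck graph on $s+1$ vertices obtained by keeping vertex $1$ and one vertex from each interval, and let $\pi:\TT^+\to\cY_{G_0}$ be given by Lemma~\ref{lem:embed}.

The substitution $Y_1\mapsto Y_1$, $Y_{i+1}\mapsto\sum_{j\in I_i}Y_j$ defines a homomorphism $\cY_{G_0}\to\cY_G$. It sends $E_{G_0}(x)$ to $E_G(x)$, since an independent set meets each interval at most once. Let $\psi$ be its composition with $\pi$.

Only one basis monomial of $\cY_{G_0}$ contributes to the coefficient of $Y_n\cdots Y_1$, namely $Y_{s+1}^{m_s}\cdots Y_2^{m_1}Y_1$, and it contributes $[m_1]!\cdots[m_s]!$. By Lemma~\ref{lem:G}, the coefficient of $e_\lambda$ in $g_{G,n-a}/([m_1]!\cdots[m_s]!)$ is therefore a coefficient of $\pi(G_{a,\lambda})$. By Lemmas~\ref{lem:embed} and~\ref{lem:G}, it lies in $\NN[v^{\pm1}]$. Finally, $g_{G,n-a}$ has coefficients in $\ZZ[q]$, and the factorials are polynomials in $q$ with constant term $1$. So this coefficient lies in $\NN[q]$.
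\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Take $M\ge\max(n,c)$ and $\psi=\pi$ from Lemma~\ref{lem:embed}. We claim that
\begin{multline}\label{eq:rootedT}
E(x_1)\cdots E(x_{c-1})\;x_cR(x_c)\;E(x_{c+1})\cdots E(x_M)\\
=\sum_{a\ge1}x_c\,e_{a-1}(x_1,\dots,x_{c-1},qx_{c+1},\dots,qx_M)\;\mathbf G_a .
\end{multline}
By \eqref{eq:Yxi} and \eqref{eq:diag}, the diagonal part of the left side is
\[
x_c\prod_{c'<c}(1+x_{c'}\xi_1)\prod_{c'>c}(1+qx_{c'}\xi_1)\;\prod_{c'=1}^M\prod_{i\ge2}(1+x_{c'}\xi_i)\;Y .
\]
By \eqref{eq:diagG}, this is also the diagonal part of the right side. Theorem~\ref{thm:criterion}, applied to the coefficient of each monomial in $x_1,\dots,x_M$, proves \eqref{eq:rootedT}.

Now apply $\psi$ and take the coefficient of $Y_n\cdots Y_1$. On the left, \eqref{eq:YAYB} and \eqref{eq:R} give $X_G^{(c)}$. On the right, use Lemma~\ref{lem:G} and \eqref{eq:clique}.
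\end{proof}

\section{Variations and applications}\label{sec:applications}

\subsection{Attaching a Dyck graph to an arbitrary graph}
Let $H$ be any graph with totally ordered vertices, so that $X_H$ is in general only quasisymmetric. Let $H*G$ be the ordered graph obtained by identifying the last vertex of $H$ with the first vertex of $G$.

\begin{corollary}\label{cor:glue}
For every such $H$ and every Dyck graph $G$ on $n$ vertices,
\[
X_{H*G}=\sum_{a=1}^n g_{G,n-a}\,\frac{X_{H*K_a}}{[a-1]!}.
\]
In particular, if $X_{H*K_a}/[a-1]!$ is symmetric and $e$-positive for every $a$, then so is $X_{H*G}$ for every Dyck graph $G$. The same holds for Schur positivity over $\NN[q]$.
\end{corollary}

\begin{proof}
Multiply Theorem~\ref{thm:rooted} by the generating function of the colorings of $H$ whose last vertex has color $c$, divide by $x_c$, and sum over $c$. The last two statements follow from Theorem~\ref{thm:main}.
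\end{proof}

Gluing at one vertex was studied at $q=1$ by Tom and Vailaya \cite{TV}. Suppose now that $H$ is also a Dyck graph, on $m$ vertices, and let $H^{\mathrm{op}}$ be $H$ with its vertex order reversed. Reversing both the vertices and the colors preserves ascents, so we can expand on both sides of the common vertex:
\[
X_{H*G}=\sum_{a,a'}g_{H^{\mathrm{op}},m-a'}\;g_{G,n-a}\;\frac{X_{K_{a'}*K_a}}{[a'-1]!\,[a-1]!}.
\]
The graph $K_{a'}*K_a$ is abelian, and its non-edges form a rectangle. Thus $X_{H*G}$ is expanded, with $e$-positive coefficients, in normalized functions of rectangles, whose $e$-expansions are given by $q$-hit numbers \cite{AN1,CMP}.

\subsection{Hessenberg varieties}
Consider the regular semisimple Hessenberg variety of $G$ and its map to $\mathbb P^{n-1}$, which remembers only the line of a flag. Abreu and Nigro \cite{AN2} showed that the supports in the decomposition theorem for this map are coordinate subspaces. They also showed that the multiplicity space of a subspace of codimension $k$ is a graded representation of the symmetric group $\mathfrak S_k$, with graded Frobenius characteristic $\omega g_{G,k}$. Theorem~\ref{thm:main} therefore has the following consequence.

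\begin{corollary}
Each graded piece of each of these multiplicity spaces is isomorphic to a direct sum of Young permutation modules.
\end{corollary}

\section{Final remarks}\label{sec:final}

\subsection{Rook placements}
Theorem~\ref{thm:rooted} holds for all Dyck paths, but we have not interpreted its coefficients by rook placements, as \cite{CMP} does in the abelian case. Our proof writes the $e$-coefficients of $g_{G,k}$ as sums of products of coefficients of theta functions. We do not prove that they are unimodal.

\subsection{More roots}
The hypothesis $\eta\le1$ is used only to deduce $b=0$ from \eqref{eq:minuscule}. For $\eta=2$ that inequality has nonzero solutions, and the diagonal part no longer determines the element. To remember the colors of the first two vertices, one would also need to control the terms with these defects.

\subsection{Kazhdan--Lusztig elements}
The functions $g_{G,k}$ have analogues for all Kazhdan--Lusztig basis elements of the Hecke algebra. Their positivity would imply the positivity part of Haiman's conjecture \cite{Hai} on monomial characters, which McNulty \cite{McN} recently proved for hook shapes. Our method does not reach this case. It gives positivity in the monomials of a quantum torus, which is weaker than positivity in the dual canonical basis.

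\end{document}
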